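# Approximate Reachability in Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a marking $m$ of a Petri net can reach a marking $m'$ is Ackermann-complete. The continuous relaxation asks instead whether $km$ can reach $km'$ for some $k\ge1$. It is solvable in polynomial time and has succinct certificates, but the factor $k$ that it loses can be exponential.

We show that losing a constant factor already removes the Ackermannian complexity: if $m$ reaches $m'$, then, for every $k\ge 7$, the marking $km$ reaches $km'$ with doubly exponentially many steps per copy. Hence, reachability in arbitrary Petri nets can be approximated within factor 7 in exponential space. The problem is PSPACE-hard for every constant factor.

We also consider factors close to the number of transitions. There, approximate reachability is both in NP and in coNP, and approximate coverability is solvable in polynomial time, with convex separators as certificates.

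## 1. Introduction

Many questions about concurrent programs, workflows and chemical reactions come down to Petri net reachability: can a marking $m$ be transformed into a marking $m'$? This problem is Ackermann-complete [LS19, Ler21, CO21]. Positive answers are witnessed by runs, and negative answers by Leroux's *separators*, i.e. inductive invariants that contain $m$ but not $m'$ [Ler12]. Neither kind of witness has a primitive recursive bound on its size.

Tools therefore rely on relaxations [ELM+14, BFHH17]. A prominent one is *continuous* reachability, where transitions may fire by arbitrary fractions. Equivalently, one asks whether $km$ reaches $km'$ for some $k\geq1$. Fraca and Haddad showed that this is decidable in polynomial time [FH15]. Blondin and Esparza showed that negative answers have separators of polynomial size, checkable in NC [BE24]. However, the relaxation is coarse: a positive answer may only mean that exponentially many copies of the system, pooling their tokens, can reach the target.

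This raises the question of how much precision must be given up to escape the Ackermannian lower bound. Say that an algorithm solves *$K$-approximate reachability* if it always reports one of the following statements, and the reported statement is true:

- $m$ cannot reach $m'$;
- $km$ can reach $km'$ for every $k\ge K$.

The case $K=1$ is the reachability problem. For a suitable exponential $K$, polynomial time suffices by the work of Balasubramanian, Esparza and Raskin on cut-offs [BER23]. To our knowledge, no bound below Ackermann was known for any constant or polynomial $K$.

In this paper, we show that seven copies suffice. Consider a net with $d$ places, where arc weights and the entries of $m$ and $m'$ are at most $n$. Our main result is that, if $m$ reaches $m'$, then $km$ reaches $km'$ within
$$k\cdot n^{(2d)^{O(d^2)}}$$
steps, for every $k\ge7$. This has the doubly exponential shape of Rackoff's bound for coverability [Rac78], although the target must be met exactly. In continuous terms, it is enough to let transitions fire by multiples of $1/7$. Elementary bounds for exact reachability are known under restrictions such as reversibility [Ler13] or low dimension [CFF+26]. Ours holds for all nets.

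We further show that more copies yield certificates of polynomial size. Writing $T$ for the set of transitions, the resulting picture is:

| Factor $K$ | $K$-approximate reachability | Source |
|---|---|---|
| $1$ | Ackermann-complete | [LS19, Ler21, CO21] |
| constant $\ge7$ | in EXPSPACE, PSPACE-hard | Corollary 4.2, Theorem 6.1 |
| $\lvert T\rvert$ | in NP | Theorem 5.2 |
| $O(\lvert T\rvert\log^2(2\lvert T\rvert))$ | in NP and in coNP | Theorem 5.4 |
| exponential | in P | [BER23] |

For coverability, which is EXPSPACE-complete [Lip76, Rac78], factor $|T|+1$ is achievable in polynomial time (Theorem 5.3). These certificates concern the ordinary semantics, and they exist for instances that the continuous relaxation cannot refute.

Our proofs use several known ideas: Rackoff's thresholds [Rac78], the distinction between bounded and unbounded transitions from the classical reachability algorithm (see [LS19]), norm bounds for tree-fold integer programs [EHK18], and flat directions [Len83]. Turning solutions of the marking equation into runs of scaled markings appears in [FH15, BER23, BMO22]. A different gap version of reachability, for immediate observation nets, is studied in [RW20].

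Section 2 fixes notation. Section 3 shows how to shorten closed paths while controlling every counter, and Section 4 uses this to prove the main result. Section 5 constructs the polynomial certificates, and Section 6 gives lower bounds.

## 2. Preliminaries

**Numbers and vectors.** Let $[a..b]=\{a,\dots,b\}$. We write $\|v\|$ for the maximum norm of $v$, $\operatorname{supp}(v)$ for its set of nonzero coordinates, and $e_t$ for a unit vector. Inequalities between vectors, or between a vector and a number, hold componentwise.

**Petri nets.** A *Petri net* has a set $P$ of $d\ge1$ places, a finite nonempty set $T$ of transitions, and vectors $\mathrm{pre}(t),\mathrm{post}(t)\in\mathbb N^P$ for each $t\in T$. We assume that no two transitions have the same pair of vectors. The matrix $F$ has columns $\mathrm{post}(t)-\mathrm{pre}(t)$.

A *marking* is a vector $c\in\mathbb N^P$. If $c\ge \mathrm{pre}(t)$, then $t$ can fire and leads to $c+Fe_t$. A *run* is a sequence of firings, and $c\to^*c'$ means that some run leads from $c$ to $c'$. The *Parikh vector* of a run counts its firings of each transition. We say that $c$ *covers* $c'$ if it reaches some $c''\ge c'$. The *transposed* net swaps $\mathrm{pre}$ and $\mathrm{post}$, which reverses all runs.

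An *instance* is a net with two markings $m,m'$, with numbers in binary. Throughout, $n\ge2$ bounds all numbers of the instance.

**Labeled graphs.** We use finite directed multigraphs whose edges $e$ carry integer vectors $\delta(e)$. Vertices are called *states*. The *effect* $\delta(\cdot)$ of a path, or of a multiset of paths, is the sum of its labels. A *circulation* assigns natural numbers to edges so that inflow equals outflow at every state. Every circulation is a sum of simple cycles, and every path decomposes into a simple path and simple cycles.

### 2.1. Cut-offs and approximate reachability

The following notion comes from [HS20, BER23].

**Definition 2.1.** The *least cut-off* $\kappa$ of an instance is the least $K\ge1$ such that $km\to^*km'$ for all $k\ge K$, or $\infty$ if there is none.

Since runs of separate copies can be concatenated, $\kappa=1$ iff $m\to^*m'$. Thus, *$K$-approximate reachability* is the promise problem of accepting when $\kappa=1$ and rejecting when $\kappa>K$. It belongs to a complexity class if some language of that class separates these two cases.

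**Example 2.2.** Consider places $p_0,\dots,p_r,q,q'$, transitions $2p_{i-1}\to p_i$ and $p_i\to2p_{i-1}$ for $i\in[1..r]$, and a transition $p_r+q\to p_r+q'$. Let $m=p_0+q$ and $m'=p_0+q'$. We have $km\to^*km'$ iff $k\ge2^r$. So the continuous relaxation accepts, although $m$ enables no transition and $\kappa=2^r$.

## 3. Shortening closed paths

A closed path whose counters stay below $Y$ may visit about $Y^d$ different vectors. We show that it can be replaced by one of length *linear* in $Y$, while the range of each individual counter grows only by a factor independent of $Y$.

Fix an integer $\Delta\ge\max(d,81)$ and let
$$C=(2\Delta)^{2^{d+3}}.$$
We often use $\sqrt C\ge(2\Delta)^8$ without mention. A graph is *small* if its labels have at most $d$ coordinates, and its number of states, its number of edges and $\sum_e\|\delta(e)\|$ are all at most $\Delta$. In a small graph, simple paths and simple cycles have length and effect bounded by $\Delta$.

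Our first lemma is a variant of the Graver basis bound for tree-fold integer programs [EHK18]. It is proved in the appendix.

**Lemma 3.1.** *Let $X$ be a finite set of items with effects in $[-\Delta..\Delta]^h$, where $h\le d$. Let $\Pi_1,\dots,\Pi_h$ be partitions of $X$, each refining the next, and let $s=\sum_i\sum_{Z\in\Pi_i}|\delta(Z)(i)|$. There is $X'\subseteq X$ with $|X'|\le\sqrt C\,s$ such that $\delta(Z\cap X')(i)=\delta(Z)(i)$ for all $i$ and all $Z\in\Pi_i$.*

In particular, with trivial partitions, some subset of at most $d\sqrt C\,\|\delta(X)\|$ items has the same effect as $X$.

Next, we turn circulations into paths. Given a circulation $x$ and a set $Z$ of states, let $x(\partial Z)$ be the flow that leaves $Z$, which equals the flow that enters $Z$. Define the *charge* of $Z$ as
$$\chi_x(Z)=\sum_{e\text{ with source in }Z}x(e)\,\delta(e).$$
The following proof serves outgoing edges in proportion to their flow, as rotor walks do [HP10].

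**Lemma 3.2.** *Let $x$ be a circulation that is positive on every edge of a small strongly connected graph with state set $Q$. For each coordinate $p$, let $b_p\ge0$ satisfy $|\chi_x(Z)(p)|\le b_p\,x(\partial Z)$ for all $\emptyset\ne Z\subsetneq Q$. From every state $q_0$, there is a closed path that uses each edge $e$ exactly $x(e)$ times and whose prefixes $\tau$ satisfy*
$$|\delta(\tau)(p)|\le|\chi_x(Q)(p)|+\Delta^2b_p+\Delta .$$

*Proof.* Make $x(e)$ copies of each edge $e$, and give the $i$-th copy the timestamp $i/x(e)$. Fix a spanning tree directed towards $q_0$. At each state, order the outgoing copies by timestamp. Every edge has a copy with timestamp 1, so we can break ties so that a tree edge comes last at each state other than $q_0$. By the last-exit construction of Euler tours [AB51], the walk from $q_0$ that always takes the next unused copy uses all copies and ends in $q_0$.

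Consider a prefix $\tau$. Let $\phi(q)\in[0,1]$ be the last timestamp used at $q$, or 0 if there is none. An edge $e$ with source $q$ occurs between $\phi(q)x(e)-1$ and $\phi(q)x(e)$ times in $\tau$. Let $\phi_0<\dots<\phi_r$ be the values of $\phi$, and let $Z_i=\{q:\phi(q)\ge\phi_i\}$. Up to an error of norm $\Delta$, the effect of $\tau$ is
$$\sum_q\phi(q)\chi_x(\{q\})=\phi_0\,\chi_x(Q)+\sum_{i=1}^r(\phi_i-\phi_{i-1})\,\chi_x(Z_i).$$
For $i\geq 1$, the prefix leaves $Z_i$ at least $\phi_i\,x(\partial Z_i)-\Delta$ times, and enters it at most $\phi_{i-1}\,x(\partial Z_i)$ times. The numbers of exits and entries differ by at most one, so $(\phi_i-\phi_{i-1})\,x(\partial Z_i)\le\Delta+1$. Hence, each of the $r\le\Delta-1$ summands is bounded by $(\Delta+1)b_p$ on coordinate $p$. ∎

**Proposition 3.3.** *Let $\pi$ be a closed path in a small graph, and let $a_p\ge1$ be integers such that $|\delta(\tau)(p)|\le a_p$ for all prefixes $\tau$ of $\pi$ and all coordinates $p$. There is a closed path from the same state, with the same effect and of length at most $C\max_pa_p$, whose prefixes $\tau$ satisfy $|\delta(\tau)(p)|\le Ca_p$.*

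*Proof.* Restrict the graph to the states $Q$ and edges of $\pi$. Let $x$ be the circulation of $\pi$, and let $Y=\max_pa_p$. For $\emptyset\neq Z\subsetneq Q$, the steps of $\pi$ with source in $Z$ form at most $x(\partial Z)+1\le2x(\partial Z)$ infixes. Therefore,
$$|\chi_x(Z)(p)|\le4a_p\,x(\partial Z).\tag{1}$$

Call an edge *$p$-heavy* if $a_p\,x(e)>Y$. The *$p$-blocks* are the connected components of $Q$ under the $p$-heavy edges, ignoring directions. If $a_p\le a_q$, then the $p$-blocks refine the $q$-blocks. By (1) and $|\chi_x(Q)(p)|\le a_p$, each $p$-block $Z$ satisfies $|\chi_x(Z)(p)|\le4\Delta Y$.

Decompose $x$ into simple cycles. For each edge $e$, select $\min(x(e),Y)$ cycles through $e$. Let $X_0$ consist of the at most $\Delta Y$ selected cycles, and let $X$ consist of the others. Cycles of $X$ only use edges with $x(e)>Y$. So, for every $p$, each of them lies within one $p$-block. This gives nested partitions of $X$, one per coordinate.

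The cycles of $X$ within a $p$-block have total effect at most $4\Delta Y+\Delta^2Y\le2\Delta^2Y$ on $p$, in absolute value. Thus, Lemma 3.1 applies with $s\le2\Delta^4Y$ and yields $X'\subseteq X$. Let $x'$ be the circulation of $X_0\cup X'$, and let $C_1=3\Delta^5\sqrt C$. We have:

- $\min(x(e),Y)\le x'(e)\le x(e)$ for every edge $e$;
- $\chi_{x'}(Z)(p)=\chi_x(Z)(p)$ for every $p$-block $Z$;
- $\sum_ex'(e)\le C_1Y$, and $\|\chi_{x'}(Z)\|\le C_1Y$ for every $Z\subseteq Q$.

We claim that $|\chi_{x'}(Z)(p)|\le C_1a_p\,x'(\partial Z)$ for all $\emptyset\ne Z\subsetneq Q$. If a $p$-heavy edge enters or leaves $Z$, then $x'(\partial Z)\ge Y/a_p$, and the third item gives the claim. Otherwise, $Z$ is a union of $p$-blocks, and $x'=x$ on the edges that leave it. The claim then follows from (1).

It remains to apply Lemma 3.2 to $x'$, and to note that $a_p+\Delta^2C_1a_p+\Delta\le Ca_p$. ∎

## 4. Constructing short runs for seven copies

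This section proves our main result.

**Theorem 4.1.** *If $m\to^*m'$, then, for every $k\ge7$, there is a run from $km$ to $km'$ of length at most $k\cdot n^{(2d)^{O(d^2)}}$.*

**Corollary 4.2.** *The 7-approximate reachability problem is in EXPSPACE. For each fixed number of places, it is in PSPACE, and in NL if numbers are in unary.*

*Proof.* For each $k\in[7..13]$, guess a run from $km$ to $km'$ within the bound of Theorem 4.1, storing only the current marking and the number of steps. This succeeds if $\kappa=1$. If it succeeds, then $\kappa\le7$, as every $k\ge7$ is a sum of numbers from $[7..13]$. The first two bounds follow by Savitch's theorem. ∎

For the same reason, it suffices to prove the theorem for $k\in[7..13]$. Fix such a $k$, and a run $\sigma$ from $m$ to $m'$. The *peak* of a place is its largest value along $\sigma$.

Given an integer $B\ge n$, let $\Delta=(B+1)^{3d+1}$, let $C$ be as in Section 3, and let
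$$\Gamma=C^5,\qquad\Omega=\Gamma^{d+1},\qquad R=\Gamma^{(4d)^{d+1}},\qquad A=R\,\Omega^2,\qquad W=A\,\Omega^{d+1}.$$
There is an integer $E=(2d)^{O(d)}$, independent of $B$, such that $CW\le B^E$. As there are only $d$ peaks, some $B\in\{n^{E^i}:i\in[0..d]\}$ is such that no peak lies strictly between $B$ and $B^E$. We fix this $B$. It now suffices to construct a run from $km$ to $km'$ of length at most $CW\le n^{E^{d+1}}$.

Let $S$ be the set of places with peak at most $B$. The $h$ other places are called *counters*, and their peaks are at least $W$. If $h=0$, then we remove repeated markings from $\sigma$, repeat it $k$ times, and are done. So assume that $h\ge1$.

Informally, we move the copies one after the other. The first puts $\Gamma$ tokens on every counter. The second raises this reserve to $R$, at a cost linear in $R$. The last two copies do the same backwards from the target. These four copies deviate from $\sigma$, and the resulting error is too large to be repaired with a reserve of $R$. The three middle copies therefore follow a rescaled version of $\sigma$, which creates and then removes a larger reserve $A$. Their own errors grow only like $\sqrt R$, and so they are absorbed by the first reserve.

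### 4.1. Links and passes

View $\sigma$ as a path in the following graph $G$. Its states are the restrictions to $S$ of the markings of $\sigma$. Its edges are the triples (state, transition, next state) that occur in $\sigma$, labeled by the effect of the transition on the counters. As $|T|\le(n+1)^{2d}$, the graph $G$ is small.

Decompose $\sigma$ into a simple path and simple cycles. These cycles have total effect of norm at most $2\Delta$. By Lemma 3.1, we can set aside at most $2\Delta^2\sqrt C$ of them so that the remaining ones form a circulation $x_0$ of effect zero. Call an edge *free* if $x_0$ is positive on it. We can write
$$\sigma=\pi_1\,g_1\,\pi_2\cdots g_{N-1}\,\pi_N\qquad\text{with } N\le C/8,$$
where the *bridges* $g_j$ are non-free edges, and the possibly empty *links* $\pi_j$ consist of free edges.

Each free edge lies on a cycle of free edges. Hence, $\pi_j$ stays in one strongly connected component $G_j$ of the graph of free edges. Moreover, each free edge belongs to some $G_j$, since it occurs in $\sigma$.

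A *pass* is a path obtained from $\sigma$ by replacing each $\pi_j$ with a path of $G_j$ that has the same endpoints. On $S$, a pass transforms one copy of $m$ into one copy of $m'$. It can be fired whenever such a copy is available on $S$ and all counters stay at least $n$.

**Lemma 4.3.** *For any passes $\rho_1,\dots,\rho_k$, the vector $v=k\,\delta(\sigma)-\sum_i\delta(\rho_i)$ is the effect of a multiset of at most $d\sqrt C\,\|v\|$ simple cycles of $G_1,\dots,G_N$.*

*Proof.* Let $\Lambda$ be the monoid generated by the effects of these cycles. For each such cycle $\gamma$, the difference $x_0-\gamma$ is a circulation on free edges with effect $-\delta(\gamma)$. So $\Lambda$ is a group. Two paths of $G_j$ with the same endpoints can be closed by a common return path, and hence their effects differ by an element of $\Lambda$. Thus $v\in\Lambda$, and Lemma 3.1 gives the bound. ∎

We will use the following decomposition, due to Rackoff [Rac78], three times. Given thresholds $\theta_0<\dots<\theta_h$, we split a run into *phases* $h,h-1,\dots$, in this order. Initially, all counters are *watched*. Phase $i\ge1$ ends as soon as a watched counter is at least $\theta_i$. One such counter is then *dropped*, and phase $i-1$ starts at the same position. The last phase entered extends to the end of the run.

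Watched counters are below $\theta_i$ before each step of phase $i$, and below $\theta_i+n$ after it. A counter that reaches $\theta_h$ is eventually dropped, and a counter that stays below $\theta_1$ is never dropped.

### 4.2. Building a reserve

**Lemma 4.4.** *Some pass of length at most $R$ can be fired from $m$ and leaves at least $\Gamma$ tokens on every counter.*

*Proof.* Split $\sigma$ into phases with $\theta_0=\Gamma$ and $\theta_{i+1}=\theta_i^{2d}$. As $\theta_h\le W$, all counters are dropped. Within each phase, repeatedly delete the infix between two positions that agree on the link, the state and all watched counters. This yields a pass, in which $S$ and the watched counters retain their values from $\sigma$.

At most $N\Delta\theta_i^d$ steps remain in phase $i$. So the phases $i,\dots,0$ together have length at most $C^2\theta_i^d$, and change each counter by at most $C^2\theta_i^d\le\theta_{i+1}-\Gamma$. Thus, a dropped counter remains at least $\Gamma\ge n$, and the pass can be fired. Its length is at most $C^2\theta_h^d\le R$. ∎

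The cost of this argument is a large power of the reserve it builds. The next lemma achieves a linear cost.

**Lemma 4.5.** *There is a pass of length at most $R\Omega$ such that, if all counters start at $\Gamma$ or more, then they stay at least $n$ and end at $R$ or more.*

*Proof.* Split $\sigma$ into phases with $\theta_i=R\Gamma^i$. Again, all counters are dropped. Cut $\sigma$ at both ends of each bridge and at the end of each phase. Moreover, for each counter and each power of two up to $\theta_h$, cut at the first position where the counter is at least that power.

This gives $J\le C$ nonempty segments, numbered from $0$. Indeed, $N\le C/8$, while $\log_2\theta_h\le10(4d)^{d+1}\log_2C$ and $(4d)^{d+1}\le C^{1/8}$. Let $v_0,\dots,v_J$ be the vectors of counter values at the segment boundaries, and let
$$r_l=v_0+\dots+v_l\qquad\text{and}\qquad w_l=2C(J-l).$$

*Construction.* We keep the bridges. Consider a segment $l$ that lies in link $j$ and phase $i$. By the cuts at powers of two, each watched counter $p$ stays at most $\min(\theta_i,2r_l(p))+n$ on this segment. Close the segment by a simple return path of $G_j$. Apply Proposition 3.3 to the watched counters, with
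$$a_p=\min(\theta_i,2r_l(p))+2\Delta .$$
Let $\gamma_l$ be the resulting closed path, or the empty path if no counter is watched. On watched counters, its effect is within $\Delta$ of $v_{l+1}-v_l$. We replace the segment with $w_l$ repetitions of $\gamma_l$, followed by a simple path of $G_j$ to the last state of the segment.

The replacement has length at most $5C^3\theta_i$. So the phases $i,\dots,0$ together have length at most $5C^4\theta_i$, and the whole pass has length at most $R\Omega$.

*Watched counters.* We claim that, at boundary $l$, each counter $p$ watched in all earlier segments has value at least
$$2C\,r_l(p)+w_l\,v_l(p)+\Gamma-(l+1)C^3.\tag{2}$$
For $l=0$, this follows from $2C(J+1)n\le C^3$. For the induction step, note that
$$2Cr_{l+1}+w_{l+1}v_{l+1}=2Cr_l+w_lv_l+w_l(v_{l+1}-v_l).$$
On watched counters, the replacement of segment $l$ has effect within $(w_l+1)\Delta\le C^3$ of $w_l(v_{l+1}-v_l)$. This also holds for a bridge, as then $\|v_{l+1}-v_l\|\le n$. So (2) holds.

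After $s\le w_l$ repetitions of $\gamma_l$, a watched counter $p$ is at least
$$2Cr_l(p)+(w_l-s)v_l(p)+s\,v_{l+1}(p)+\Gamma-(l+2)C^3 .$$
Within the next repetition, or the final simple path, it loses at most $Ca_p\le2Cr_l(p)+2C\Delta$. Since $\Gamma=C^5$, it stays at least $n$.

*Dropped counters.* By (2), a counter dropped at the end of phase $i$ has value at least $2C\theta_i$ at that point. It later loses at most $5nC^4\theta_{i-1}\le\theta_i$, and so remains at least $R$. ∎

### 4.3. Fractional plans

A *plan* $u=(u_1,\dots,u_N)$ assigns, for each $j$, a nonnegative real weight $u_j(\gamma)$ to each simple cycle $\gamma$ of $G_j$. Let $|u|$ be the sum of all weights, and let $\delta(u_j)=\sum_\gamma u_j(\gamma)\delta(\gamma)$. For $j\in[0..N]$, we write
$$u[{\le}j]=\sum_{i\le j}\delta(u_i),\qquad u[{>}j]=\sum_{i>j}\delta(u_i),\qquad\delta(u)=u[{\le}N].$$

**Lemma 4.6.** *For every plan $u$ with $|u|\le W$, there is a pass $\rho$ of length at most $2\Delta W$ that visits all states of $G_1,\dots,G_N$ and satisfies $\|\delta(\rho)-\delta(u)\|\le R/8$. Moreover, the effect of each prefix of $\rho$ is within $R/8$ of a convex combination of the vectors $u[{\le}j]$.*

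*Proof.* By Carathéodory's theorem, we may assume that each $u_j$ uses at most $d+1$ cycles, without changing its weight or effect. Let $r=\lceil\sqrt W\rceil$.

In link $j$, first make a closed tour of $G_j$ consisting of at most $\Delta$ simple paths. Then perform $r$ identical rounds. In a round, for each cycle $\gamma$ used by $u_j$, walk to $\gamma$ along a simple path, traverse it $\lfloor u_j(\gamma)/r\rfloor$ times, and return along a simple path. Finally, take a simple path to the last state of the link.

A round has effect within $6\Delta^2$ of $\delta(u_j)/r$, and a prefix of a round has effect of norm at most $\Delta\sqrt W+4\Delta^2$. Hence, the total deviation is at most
$$N\big(\Delta^2+12\Delta^2\sqrt W+2\Delta\big)+\Delta\sqrt W+4\Delta^2\le C^2\sqrt W .$$
This is at most $R/8$, because $W=R\,\Omega^{d+3}$ and $R\ge\Gamma^{(d+2)^2}\ge64C^4\Omega^{d+3}$. The length is at most $\Delta W+C^2\sqrt W$. ∎

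We now extract plans from $\sigma$, starting with a single counter. The plan $f$ fills this counter, the plan $b$ empties it, and the plan $z$ balances the total effect without touching it.

**Lemma 4.7.** *For every counter $p$ with peak $\mu$, there are plans $f,z,b$ such that, for all $j$:*

1. *$f[{\le}j]\ge-C^2$ and $b[{>}j]\le C^2$;*
2. *$\delta(f)(p)\ge\mu-C^2$;*
3. *$z[{\le}j](q)=0$ for every counter $q$ with peak at most $\mu$;*
4. *$\|\delta(f)+\delta(z)+\delta(b)\|\le C^2$;*
5. *$|f|+|z|+|b|\le\mu\Omega/(4\Delta)$.*

*Proof.* Split $\sigma$ into a prefix and a suffix at a position where $p$ attains its peak. Let $\theta_i=\mu\Gamma^i$. Split the prefix into phases, and do likewise for the suffix, read backwards from $m'$. Counters with peak at most $\mu$ are always watched.

These cuts divide the links into at most $N+2d+1\le C$ *pieces*. Decompose each piece into a simple path and simple cycles. The norms of the effects of these simple paths and of the bridges sum to at most $C^2-n$.

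In a piece of phase $i$, the cycles have total effect at most $2\theta_i$ in absolute value on each watched counter. By Lemma 3.1, we can select at most $C\theta_i$ of them with the same effect on the watched counters. Let $f$ consist of the cycles selected in the prefix, and $b$ of those selected in the suffix, each assigned to its link. We have $|f|+|b|\le C^2\mu\Gamma^d$.

Add up the effects of the selected cycles along the prefix, piece by piece. On a watched counter, the sum is within $C^2$ of the value of that counter in $\sigma$. This gives Item 2, and the bound on $f$ in Item 1 for watched counters. For a counter dropped at the end of phase $i$, the sum is at least $\theta_i-C^2$ at that point. It later changes by at most $\Delta C^2\theta_{i-1}\le\theta_i$. The bound on $b$ is symmetric, so Item 1 holds.

All cycles together have effect of norm at most $C^2$. So the unselected ones have total effect of norm at most $2\Delta C^2\mu\Gamma^d$. Within each link, their effect is zero on every counter with peak at most $\mu$. Apply Lemma 3.1 to the unselected cycles, using the partition into links for those counters, and the trivial partition for the others. This gives a plan $z$ with $|z|\le C^3\mu\Gamma^d$ that satisfies Items 3 and 4. Item 5 follows from $\Omega=C^5\Gamma^d$. ∎

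Peaks can be arbitrarily large and arbitrarily far apart. Rescaling removes all dependence on them.

**Proposition 4.8.** *There are plans $f,z,b$, each of weight at most $W$, such that, for all $j$:*
$$f[{\le}j]\ge-1,\qquad b[{>}j]\le1,\qquad\delta(f)+z[{\le}j]\ge A,\qquad\|\delta(f)+\delta(z)+\delta(b)\|\le1 .$$

*Proof.* List the counters as $p_1,\dots,p_h$ with peaks $\mu_1\le\dots\le\mu_h$. Multiply the three plans of Lemma 4.7 for $p_i$ by $\alpha_i=A\Omega^i/\mu_i$, and sum over $i$.

Since $\mu_i\ge W$, we have $\alpha_i\le1/\Omega$, and hence $\sum_i\alpha_iC^2\le1$. This gives the first, second and fourth inequality. The $i$-th scaled triple has weight at most $A\Omega^{i+1}/(4\Delta)$, so the total weight is at most $W$.

Consider the third inequality on counter $p_a$. By Items 1 to 3 of Lemma 4.7, the triples with $i\ge a$ contribute at least $A\Omega^a-1$. By their weights, those with $i<a$ contribute at least $-\sum_{i<a}A\Omega^{i+1}/4\ge-A\Omega^a/2$. The total is at least $A$. ∎

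### 4.4. Assembling the run

*Proof of Theorem 4.1.* We take the following passes:

- $\rho_1$ and $\rho_2$ are given by Lemmas 4.4 and 4.5;
- $\rho_3,\rho_4,\rho_5$ are given by Lemma 4.6 for the plans $f,z,b$ of Proposition 4.8;
- $\rho_6$ and $\rho_7$ are the reverses of the passes given by Lemmas 4.5 and 4.4, respectively, for the reverse of $\sigma$ in the transposed net, with the same links and bridges.

If $k>7$, we insert $k-7$ further passes between $\rho_2$ and $\rho_3$, each taking a simple path in every link. Together, they change each counter by at most $R/8$ at any time.

Let $v$ be $k\,\delta(\sigma)$ minus the total effect of these $k$ passes. We have
$$\|v\|\le13n+2n(R+R\Omega)+1+4\cdot R/8\le5\Delta R\Omega .$$
By Lemma 4.3, $v$ is the effect of at most $5\Delta^2\sqrt C\,R\Omega\le A/\Delta$ simple cycles of $G_1,\dots,G_N$. As $\rho_4$ visits all states of these graphs, we can insert the cycles into $\rho_4$. This adds at most $A$ steps, and changes the effects of its prefixes by at most $A$.

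The concatenation of all passes now has effect exactly $k(m'-m)$ on all places, and length at most $CW$. It remains to show that it can be fired from $km$. On $S$, each pass has its own copy of $m$. For the counters, we argue from both ends.

Going forward, $\rho_1$ can be fired and leaves all counters at $\Gamma$ or more. So $\rho_2$ can be fired and leaves them at $R$ or more. They stay at least $7R/8$ during the further passes, and at least $7R/8-1-R/8$ during $\rho_3$. During $\rho_4$, they are at least
$$7R/8+A-2\cdot R/8-A=5R/8 .$$

Going backward from $km'$, the passes $\rho_7$ and $\rho_6$ are valid by symmetry, and all counters are at least $R$ at the end of $\rho_5$. Each suffix of $\rho_5$ has effect at most $1+R/4$ on each counter. So the counters are at least $3R/4-1$ during $\rho_5$. All of these lower bounds exceed $n$. ∎

## 5. Certificates for larger factors

With $|T|$ copies, one copy can be set aside for each transition. We show that this allows fractional solutions to be rounded into runs, and derive certificates of polynomial size. We use standard facts on linear and integer programming from [Sch86].

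A *forward witness* for $U\subseteq T$ consists of a linear order on $U$ and vectors $a_t\in\mathbb R_{\ge0}^T$, for $t\in U$, such that
$$\operatorname{supp}(a_t)\subseteq\{u\in U:u<t\}\qquad\text{and}\qquad m+Fa_t\ge\mathrm{pre}(t).$$
A *backward witness* $(b_t)$ is defined in the same way, with its own order and the condition $m'-Fb_t\ge\mathrm{post}(t)$.

**Lemma 5.1.** *Let $(a_t)$ be a forward witness for $U$.*

1. *If $m+Fx\ge m'$ for some real vector $x\ge0$ supported in $U$, then $(|U|+1)m$ covers $m'$.*
2. *Let $(b_t)$ be a backward witness for $U$, and let $k\ge|U|$. If some $x\in\mathbb N^T$ supported in $U$ satisfies $Fx=k(m'-m)$ and $x\ge\sum_{t\in U}(a_t+e_t+b_t)$, then $km\to^*km'$.*

*Proof.* For Item 1, let $k=|U|+1$. We increase a vector $y\in\mathbb R^T$ continuously from $0$, and fire $t$ whenever $y(t)$ reaches a new integer. The *lag* $\ell_t\in[0,1]$ is $y(t)$ minus the number of firings of $t$ so far. The current marking is
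$$km+Fy-\sum_t\ell_t\,\mathrm{post}(t)+\sum_t\ell_t\,\mathrm{pre}(t).$$
A transition is due when its lag is 1. So it suffices that, whenever a transition is due,
$$km+Fy\ge\sum_{t:\ \ell_t>0}\mathrm{post}(t).\tag{3}$$

We view $km+Fy$ as a sum of $k$ nonnegative copies. For each $t\in U$, in increasing forward order, add first $a_t$ and then $e_t$ to $y$, along straight lines. This moves a fresh copy from $m$ to a vector that is at least $\mathrm{post}(t)$. While $a_t$ is added, only earlier transitions have positive lag, and their copies ensure (3). Transition $t$ becomes due only once its own copy is in place.

For Item 1, we then add $x$ using the last copy. Condition (3) holds throughout, and the final marking is at least $m'$.

For Item 2, we add $x-\sum_t(a_t+e_t+b_t)$. This ends with
$$km+Fy=\sum_{t\in U}(m'-Fb_t)+(k-|U|)m'.$$
Both endpoints of this move dominate $\sum_{t\in U}\mathrm{post}(t)$, so (3) holds along it. Finally, add the vectors $b_t$ in decreasing backward order. While $b_t$ is added, only transitions $u<t$ can have positive lag, since the others have reached their final integer value. The copies $m'-Fb_u$ of these transitions have not yet moved, so they ensure (3). ∎

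### 5.1. Certifying approximate reachability

**Theorem 5.2.** *The $|T|$-approximate reachability problem is in NP.*

*Proof.* Guess a set $U$, a forward and a backward witness for $U$, and $x\in\mathbb N^T$ supported in $U$, such that $Fx=m'-m$ and $a_t+e_t+b_t\le x$ for all $t\in U$. If this succeeds, then Lemma 5.1 applies to $kx$ for every $k\ge|T|$.

Conversely, consider a run from $m$ to $m'$ with Parikh vector $x$, and let $U=\operatorname{supp}(x)$. Let $a_t$ count the firings before the first occurrence of $t$, and $b_t$ those after its last occurrence. These are witnesses for the order of first occurrences and the reverse order of last occurrences. Once $U$ and the orders are fixed, the conditions form an integer program of polynomial size. So they have a solution of polynomial bit size. ∎

### 5.2. Separators for coverability

Deriving invariants from the marking equation by duality is a standard technique, see e.g. [ELM+14]. Lemma 5.1 shows that an iterated version of it comes with a guarantee.

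**Theorem 5.3.** *In polynomial time, one can either establish that $(|T|+1)m$ covers $m'$, or compute a conjunction of at most $|T|+1$ linear inequalities that holds at $m$, is preserved by every firing, and fails at every marking $c\ge m'$.*

*Proof.* Start with $U=\emptyset$. Call a vector $g$ *attainable* if $m+Fx\ge g$ for some real $x\ge0$ supported in $U$. While $\mathrm{pre}(t)$ is attainable for some $t\notin U$, add $t$ to $U$. This builds a forward witness by linear programming. If $m'$ is attainable at the end, then Lemma 5.1 applies.

Otherwise, consider each $g\in\{m'\}\cup\{\mathrm{pre}(t):t\notin U\}$. Farkas' lemma gives $w_g\ge0$ such that $w_g\cdot m<w_g\cdot g$ and $w_g\cdot Fe_u\le0$ for all $u\in U$. Let
$$\varphi(c)=\bigwedge_g\,(w_g\cdot c\le w_g\cdot m).$$
This formula holds at $m$ and is preserved by transitions of $U$. It fails at every $c\ge g$. So it disables all other transitions and excludes all $c\ge m'$. ∎

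Checking this certificate only requires evaluating inner products. On Example 2.2 with $r\ge1$, the algorithm stops with $U=\emptyset$, and one possible separator is $c(p_0)\le1\land c(q')\le0\land\bigwedge_{i\ge1}c(p_i)\le0$.

### 5.3. Certifying unreachability

The *width* of a set along $w$ is the supremum of $w\cdot(x-y)$ over its points $x,y$. We use the flatness theorem, with the bound of Reis and Rothvoss [RR23]: there is a nondecreasing integer function $\Phi(r)=O(r\log^2(2r))$ such that every convex body in $\mathbb R^r$ without integer points has width at most $\Phi(r)$ along some nonzero integer vector. This extends to unbounded polyhedra with nonempty interior. Indeed, one can intersect with growing balls and observe that only finitely many directions are candidates.

**Theorem 5.4.** *For $K=3|T|+\Phi(|T|)+1$, the $K$-approximate reachability problem is in coNP. That is, if $km\not\to^*km'$ for some $k\ge K$, then $m\not\to^*m'$ has a certificate of polynomial size that can be checked in polynomial time.*

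*Proof.* We maintain an affine space $L\subseteq\mathbb R^T$, given by integer equations, that contains the Parikh vector of every run from $m$ to $m'$. Initially, $L=\{x:Fx=m'-m\}$. Let $L^+=\{x\in L:x\ge0\}$. There are three rules:

- *Forward.* Let $U\subseteq T$. Suppose there are no $t\notin U$, $x\in L^+$ and real $a\ge0$ supported in $U$ with $a+e_t\le x$ and $m+Fa\ge\mathrm{pre}(t)$. Add $x(t)=0$ for all $t\notin U$.
- *Backward.* The same, with the condition $m'-Fa\ge\mathrm{post}(t)$.
- *Cut.* Let $w\in\mathbb Z^T$ and $\beta\in\mathbb Z$ satisfy $|w\cdot x-\beta|<1$ on $L^+$. Add $w\cdot x=\beta$.

The first two rules are sound by considering the first or last firing outside $U$. The third is sound by integrality. A certificate is a sequence of rule applications that ends with $L^+=\emptyset$ or $L\cap\mathbb Z^T=\emptyset$. It can be checked by linear programming and by solving linear Diophantine equations.

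*Construction.* Let $D=\Phi(|T|)+1$ and $L^*=\{x\in L:x\ge-1/D\}$. As long as no contradiction is reached, apply a forward or backward rule that shrinks $L$, or a cut along an integer vector $w$ that is nonconstant on $L$ and along which $L^*$ has width less than 1. In the latter case, $\beta=\lceil\min_{L^+}w\cdot x\rceil$ is suitable. There are at most $|T|+1$ steps, as each lowers the dimension.

*Size.* The set $L^*$ contains a Euclidean ball of radius $1/D$ within $L$. So the projection of a cut vector $w$ onto the direction space of $L$ has Euclidean norm at most $D$. We may subtract from $w$ an integer combination of the earlier rows, since these are constant on $L$. Thus, we can ensure that the norm of $w$ is at most $D$ plus the sum of their norms. Consequently, all rows have polynomial bit size. Moreover, $\beta$ is within 1 of $w\cdot x$ for a vertex $x$ of $L^+$. By Cramer's rule, each step therefore adds only polynomially many bits to the right-hand sides.

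*Completeness.* Suppose that the construction stops without a contradiction. We show that $\kappa\le K$.

Starting from $U=\emptyset$, add a transition $t$ to $U$ as long as one violates the premise of the forward rule. This yields a forward witness, together with points $x^t\in L^+$ such that $x^t\ge a_t+e_t$. The rule now applies but does not shrink $L$. So $U$ is exactly the set of coordinates that do not vanish on $L$. Symmetrically, we get a backward witness for the same $U$, with points $\tilde x^t\in L^+$ such that $\tilde x^t\ge b_t$.

Let $k\ge K$, pick $x^0\in L^+$, and let
$$y=\sum_{t\in U}(2x^t+\tilde x^t)+(k-3|U|-D)\,x^0 .$$
The polyhedron $y+D\cdot L^*$ has nonempty interior in the affine space $kL$, and this space contains integer points. The polyhedron has width at least $D$ along every integer vector that is nonconstant on $L$. Every integer linear form on the lattice of integer directions of $L$ comes from a vector of $\mathbb Z^T$. So, by the flatness theorem, the polyhedron contains an integer point $x$. This is also true, trivially, if $L$ is a point.

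Since $x\in kL$, it is supported in $U$ and satisfies $Fx=k(m'-m)$. Moreover, $x\ge y-1$, and $\sum_tx^t\ge1$ on $U$. Hence $x\ge\sum_t(a_t+e_t+b_t)$, and Lemma 5.1 gives $km\to^*km'$. ∎

## 6. Hardness of approximate reachability

### 6.1. Constant factors

The usual simulations of machines by Petri nets fail with several copies, because one copy can read the tokens of another. We prevent this by storing all small views of a configuration.

**Theorem 6.1.** *For every fixed $K$, the $K$-approximate reachability problem is PSPACE-hard, even if $Km$ does not cover $m'$ in the negative instances.*

*Proof.* Consider a circuit with gates $g_0,\dots,g_{L-1}$, where $g_\ell$ permutes the valuations of a set $N_\ell$ of at most three bits. Deciding whether iterating the circuit transforms a valuation $s$ into a valuation $s'$ is PSPACE-hard. This follows from the reversible simulation of polynomial space [LMT00, Epp23], by computing, copying the answer and uncomputing.

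We pad with identity gates so that $L\ge3K+4$, and count *layers* $\ell$ modulo $L$. The *orbit* is the periodic sequence of pairs (layer, valuation) generated from $(0,s)$.

A *scope* of layer $\ell$ consists of $N_\ell$ and at most $2K$ further bits. The net has a place $(\ell,I^-,I,\beta)$ for all scopes $I^-$ of layer $\ell-1$ and $I$ of layer $\ell$, and each valuation $\beta$ of $I^-\cap I$. It has a transition $(\ell,I,\alpha)$ for each scope $I$ of layer $\ell$ and each valuation $\alpha$ of $I$. This transition

- consumes a token from $(\ell,I^-,I,\alpha|_{I^-\cap I})$ for every scope $I^-$ of layer $\ell-1$, and
- produces a token in $(\ell+1,I,I^+,g_\ell(\alpha)|_{I\cap I^+})$ for every scope $I^+$ of layer $\ell+1$.

The net has polynomial size for fixed $K$. Let $[\ell,c]$ be the marking with one token on each place of layer $\ell$ that agrees with the valuation $c$. Firing $(\ell,I,c|_I)$ once for every $I$ is a *full step*, which leads from $[\ell,c]$ to $[\ell+1,g_\ell(c)]$. Let $m=[0,s]$ and $m'=[0,s']$. If $(0,s')$ is on the orbit, then $m\to^*m'$.

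For the converse, a *representation at layer $\lambda$* of a marking $M$ is an equality
$$M=\sum_{i=1}^K[\lambda,c_i]+Fx,$$
where each $(\lambda,c_i)$ is on the orbit and $x\in\mathbb N^T$ vanishes on layer $\lambda-1$. We prove two claims about representations. By renaming layers, assume in both that $\lambda=0$. Let $V=\{c_1,\dots,c_K\}$, and let $c^\ell$ be the image of $c$ under the first $\ell$ gates.

*Claim 1. Every transition in $\operatorname{supp}(x)$ has the form $(\ell,I,c^\ell|_I)$ with $c\in V$.*

Otherwise, take a counterexample $(\ell,I,\alpha)$ with least $\ell$. For each $c\in V$, choose a bit of $I$ on which $\alpha$ and $c^\ell$ differ. Some scope $I^-$ of layer $\ell-1$ contains these bits. The corresponding input place receives no token in the representation, which contradicts $M\ge0$.

*Claim 2. The marking $M$ has a representation at another layer.*

Let $x(\ell,I)=\sum_\alpha x(\ell,I,\alpha)$. Since $M\ge0$, we have $x(0,I)\le K$, and $x(\ell,I)\le x(\ell-1,I^-)$ for all $\ell\in[1..L-1]$ and all scopes. Hence, $\max_Ix(\ell,I)$ is nonincreasing in $\ell$. It takes the same value $j$ at layers $\ell-1$ and $\ell+2$ for some $\ell\in[1..L-3]$. Every scope of layers $\ell-1,\ell,\ell+1$ then has exactly $j$ firings.

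Choose a set $Z$ of at most $K$ bits that distinguishes the valuations $c^{\ell+1}$ for $c\in V$. Let $I_0=Z\cup N_{\ell+1}$ and $\nu(c)=x(\ell+1,I_0,c^{\ell+1}|_{I_0})$. By Claim 1, $\sum_c\nu(c)=j$. Call a scope $I$ of layer $i$ *good* if
$$x(i,I,\alpha)\ge\sum_{c\in V:\ c^i|_I=\alpha}\nu(c)\qquad\text{for all }\alpha .$$
The scope $I_0$ is good by definition. Goodness passes from a scope $I$ of layer $i\ge1$ to a scope $I^-$ of layer $i-1$, provided that any two valuations $c^i$ that agree on $I^-\cap I$ agree on $I^-$. Indeed, by Claim 1 and reversibility, each place between these scopes then has at most one producer in $\operatorname{supp}(x)$, and it must supply all tokens consumed from that place.

So all scopes of layer $\ell$ that contain $Z$ are good. Given any scope $I^-$ of layer $\ell-1$, choose at most $K$ bits $Z'\subseteq I^-$ that distinguish the distinct restrictions $c^\ell|_{I^-}$. The scope $N_\ell\cup Z\cup Z'$ shows that $I^-$ is good. In the same way, all scopes of all earlier layers are good. At layer 0, a pair of scopes whose intersection distinguishes $V$ shows that $\nu(c)$ is at most the multiplicity of $c$ among $c_1,\dots,c_K$.

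We can therefore advance $\nu(c)$ copies of each $c$ to layer $\ell$, subtracting their full steps from $x$. This leaves $x$ nonnegative, and zero on layer $\ell-1$. We move the other copies backwards along the orbit to layer $\ell$, adding full steps of layers $\ell,\dots,L-1$ to $x$. The result is a representation at layer $\ell$, which proves Claim 2.

By Claim 2, before any firing we can choose a representation whose forbidden layer differs from that of the fired transition. So every marking reachable from $Km$ has a representation. By Claim 1, there are at most $K$ valuations, all occurring at layer 0 of the orbit, such that each marked place of layer 0 agrees with one of them. If $(0,s')$ is not on the orbit, then at most $K$ bits distinguish $s'$ from all of these. Two scopes containing these bits yield a place that is marked by $m'$ but empty in the reached marking. ∎

### 6.2. Polynomial factors

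Theorem 5.3 is unlikely to extend from coverability to reachability. Approximating the distance from a point to a lattice within polynomial factors is widely believed to be hard, and lattice-based cryptography depends on this.

**Proposition 6.2.** *If $K$-approximate reachability is in P for some $K$ polynomial in $|T|$, then the distance from an integer point to an integer lattice can be approximated in polynomial time, within a factor polynomial in the dimension.*

*Proof.* Given a basis $M\in\mathbb Z^{r\times r}$, a point $y\in\mathbb Z^r$ and $a\in\mathbb N$, consider the following system over $\mathbb N$:
$$Mz^+-Mz^-+s=y+a\mathbf 1,\qquad s+s'=2a\mathbf 1 .$$
With right-hand sides multiplied by $k$, it is solvable iff $ky$ is within distance $ka$ of the lattice in the maximum norm.

For each equation, create a positive place, a negative place, and a transition that removes one token from both. For each variable, create a transition without inputs that adds the absolute values of its coefficients to the places of the appropriate sign. Let $m$ encode the negated right-hand sides in the same way, and let $m'=0$. The net has at most $6r$ transitions, and $km\to^*0$ iff the scaled system is solvable.

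If $y$ is within distance $a$ of the lattice, then $\kappa=1$. If $\kappa\le K$, then subtracting the solutions for $K+1$ and $K$ shows that $y$ is within distance $(2K+1)a$. A binary search on $a$ completes the proof. ∎

## 7. Conclusion

The Ackermannian complexity of Petri net reachability disappears once seven copies of the system may share their tokens. Runs of doubly exponential length then suffice, as they do for coverability. With a number of copies close to the number of transitions, both answers have certificates of polynomial size, including on instances that the continuous relaxation cannot refute.

Two questions remain open. First, our construction uses seven passes, and we do not know whether two copies already give an elementary bound. Second, the exact complexity for constant factors $K\ge7$ lies between PSPACE and EXPSPACE. On the practical side, the rules of Section 5 could be added to tools that currently prune with continuous reachability.

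## Appendix A. Missing proofs

*Proof of Lemma 3.1.* First, observe that a minimal nonempty zero-sum multiset of integers from $[-\Delta..\Delta]$ has at most $2\Delta$ elements. This is clear for $\{0\}$. Otherwise, list its elements by taking a positive one when the current sum is at most 0, and a negative one when it is positive. The partial sums lie in $[-\Delta+1..\Delta]$. By minimality, those before the last one are pairwise distinct.

We prove the bound $|X'|\le(2\Delta)^{4(2^h-1)}s$, for all integers $\Delta\ge\max(h,1)$, by induction on $h$. It implies the lemma. For $h=0$, take $X'=\emptyset$.

Let $h\ge1$. Add $|\delta(Z)(1)|$ dummy items, each with first coordinate $\pm1$, to each block $Z\in\Pi_1$, so that the first coordinates of the block sum to zero. Split the block into minimal groups whose first coordinates sum to zero. Put into $X'$ all original items from groups that contain a dummy. There are at most $2\Delta s$ such items, and they already have the required sum on the first coordinate in every block of $\Pi_1$.

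Treat each remaining group as a single item, with effect in $[-2\Delta^2..2\Delta^2]^{h-1}$ on coordinates $2,\dots,h$. Each group lies within a block of $\Pi_1$, so $\Pi_2,\dots,\Pi_h$ induce nested partitions of the groups. The quantity corresponding to $s$ is at most $s+(h-1)\Delta\cdot2\Delta s\le3\Delta^3s$.

Apply the induction hypothesis, and add the items of the chosen groups to $X'$. This preserves the sums on the first coordinate and establishes the others. Finally,
$$|X'|\le2\Delta s+2\Delta\cdot(4\Delta^2)^{4(2^{h-1}-1)}\cdot3\Delta^3s\le(2\Delta)^{4(2^h-1)}s.\qquad∎$$
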